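\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tw}{\operatorname{Tw}}

\title{Plurisubharmonic exhaustions of Teichm\"uller bundles over compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Diederich and Ohsawa, disc bundles over compact K\"ahler manifolds are weakly 1-complete. We prove the same for bundles whose fiber is any finite dimensional Teichm\"uller space, with no assumption on the monodromy. If the monodromy contains two independent pseudo-Anosov classes, the bundle is holomorphically convex. Over a compact Riemann surface, it is Stein exactly when its monodromy is not that of a holomorphic family of Riemann surfaces.
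\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is called \emph{weakly 1-complete} if it carries a $C^\infty$ plurisubharmonic (psh) exhaustion function. A fiber bundle with compact base and Stein fiber has such functions over small open subsets of the base, and the problem is whether it has a global one. We solve this problem for K\"ahler bases when the fiber is a Teichm\"uller space.

Throughout, $M$ is a connected compact K\"ahler manifold with universal cover $\widetilde M$, and $S$ is an oriented surface of genus $g$ with $n$ punctures, $3g-3+n>0$. We write $\T=\T_{g,n}$ for the Teichm\"uller space of $S$ and $\Mod(S)$ for its mapping class group. A homomorphism $\rho\colon\pi_1(M)\to\Mod(S)$ defines the holomorphic bundle
\[
E=M\times_\rho\T=(\widetilde M\times\T)/\pi_1(M).
\]
A holomorphic section of $E$ amounts to a holomorphic family of Riemann surfaces over $M$ with monodromy $\rho$.

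If $\dim\T\ge2$, every locally trivial holomorphic $\T$-bundle has this form. Indeed, using $\T_{1,2}\cong\T_{0,5}$ and $\T_{2,0}\cong\T_{0,6}$ we may assume $2g+n\ge5$, and then $\operatorname{Aut}(\T)$ is the discrete group $\Mod(S)$ \cite{Royden,EK}. Our main result is as follows.

\begin{theorem}\label{main}
Every locally trivial holomorphic fiber bundle with fiber $\T_{g,n}$ over a compact K\"ahler manifold is weakly 1-complete.
\end{theorem}

We call $\rho$ \emph{sufficiently large} if its image contains two independent pseudo-Anosov classes. In this case, and also when the base is a curve, we can say more.

\begin{theorem}\label{convex}
If $\rho$ is sufficiently large, then $E$ is holomorphically convex. If in addition $\dim M\ge2$, then $E$ is Stein if and only if there is a $\rho$-equivariant anti-holomorphic map $\widetilde M\to\T$ with discrete fibers.
\end{theorem}

\begin{theorem}\label{stein}
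Let $M$ be a compact Riemann surface and let $\rho$ be arbitrary. Then $E$ is Stein if and only if it has no holomorphic section.
\end{theorem}

When $\dim\T=1$ the fiber is the disc, and Theorem \ref{main} is the following result. So we only have to treat the bundles $M\times_\rho\T$.

\begin{theorem}[Diederich--Ohsawa \cite{DO}]
Holomorphic disc bundles over compact K\"ahler manifolds are weakly 1-complete.
\end{theorem}

This fails over a Hopf surface \cite{DF}. For disc bundles, the criterion of Theorem \ref{stein} is due to Diederich--Ohsawa and Barrett \cite{DO,Barrett}. The extensions that we know of concern symmetric fibers. Seo \cite{Seo} proved weak 1-completeness for bounded symmetric domains when the monodromy is reductive. Takakura \cite{Takakura}, using work of Adachi--Lee--Seo \cite{ALS}, treated all ball bundles over compact Riemann surfaces and gave Stein criteria for reductive ball bundles in higher dimensions. For Teichm\"uller spaces of dimension at least two the question seems to have been open, even over a curve.

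As in \cite{DO,Seo}, we evaluate an invariant function of two points of the fiber on a pluriharmonic section. We use the squared Weil--Petersson distance, and the section is provided by Daskalopoulos--Mese \cite{DM}. Since the metric is incomplete, the resulting psh function is not an exhaustion. We use its Levi form to absorb the errors made in patching geodesic length functions. This suffices when $\rho$ is irreducible.

When $\rho$ is reducible, the pluriharmonic map $h$ takes values in a boundary stratum of $\T$. We show that the distance to $h$ still controls $\overline\partial h$. To control $\partial h$ we use the fact that the normal bundle of the stratum is negative, while its pull-back to $M$ is topologically trivial. Finally, the $\partial\overline\partial$-lemma gives global twist coordinates along the reducing curves. A topologically trivial normal bundle is used in a similar way in the non-reductive case of \cite{DO}.

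\section{Preliminaries}

\subsection{Teichm\"uller space}
Let $\sigma$ be a multicurve on $S$, possibly empty, and let $S_1,\dots,S_m$ be the components of $S\setminus\sigma$, viewed as punctured surfaces. Let $\Mod_\sigma$ be the group of mapping classes that fix each puncture, each curve of $\sigma$ and each of its sides. The kernel of $\Mod_\sigma\to\prod\Mod(S_i)$ is the central subgroup $\Tw\cong\mathbb Z^\sigma$ generated by the Dehn twists $t_\gamma$, $\gamma\in\sigma$.

Norms, distances and Hessians refer to the Weil--Petersson metric. We write $d$ for the distance, $D=\frac12d^2$, and $\ell_\alpha$ for the hyperbolic length of a curve $\alpha$. We need the following known facts.

\begin{enumerate}[(T1)]
\item The metric is real analytic and K\"ahler, with negative sectional curvature. Any two points of $\T$ are joined by a unique geodesic, and $D$ is smooth on $\T\times\T$. Each $\ell_\alpha$ is convex and each $\log\ell_\alpha$ is psh \cite{W87,W08}.

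\item The completion $\overline\T$ is a CAT(0) space and coincides with the augmented Teichm\"uller space. The stratum $\T_\sigma$ on which exactly $\sigma$ is pinched is convex, and it is isometric to $\prod\T(S_i)$ \cite{Masur,DW,W03}.

\item The quotient $\widehat\T=\bigl(\bigcup_{\tau\subset\sigma}\T_\tau\bigr)/\Tw$ is a complex manifold on which $\Mod_\sigma$ acts holomorphically. The complement of $\T/\Tw$ is a normal crossing divisor $\bigcup_{\gamma\in\sigma}Y_\gamma$, with $\bigcap Y_\gamma=\T_\sigma$. A small loop around $Y_\gamma$ corresponds to $t_\gamma^{\pm1}$. Fenchel--Nielsen coordinates identify $\widehat\T$ topologically with $\mathbb C^\sigma\times(\mathbb R_+\times\mathbb R)^k$, the coordinate attached to $\gamma\in\sigma$ having modulus $\ell_\gamma$ \cite{HK}. In particular $\widehat\T$ is contractible.

\item In plumbing coordinates $(z,q)$ at a point of $\widehat\T$, the metric on $\T$ is comparable to $|dz|^2+\sum|dq_\gamma|^2/(|q_\gamma|^2|\log|q_\gamma||^3)$ \cite{Masur}. So on compact subsets of $\widehat\T$ it dominates a multiple of any smooth Hermitian metric.

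\item The line bundle $\mathcal O(Y_\gamma)|_{\T_\sigma}$ is naturally the tensor product of the tangent lines at the two branches of the node \cite[Ch.~XI]{ACG}. The cotangent line at a puncture of $S_i$ has an invariant metric whose Chern form is a positive multiple of the Takhtajan--Zograf form of that puncture. The latter is a K\"ahler form on $\T(S_i)$ \cite{TZ,W07}.
\end{enumerate}

\subsection{Pluriharmonic maps}
A map is \emph{pluriharmonic} if its restriction to every holomorphic disc is harmonic.

\begin{theorem}[Daskalopoulos--Mese {\cite[Corollary 1.3]{DM}}]\label{DM}
If $\rho$ is sufficiently large, there is a $\rho$-equivariant pluriharmonic map $\widetilde M\to\T$. If its real rank is at least $3$ at some point, it is holomorphic or anti-holomorphic.
\end{theorem}

Weak 1-completeness, holomorphic convexity and Steinness descend under finite unramified coverings. For the first property, sum the exhaustion over the fibers of the covering. So we may replace $M$ by a finite covering. By \cite{Ivanov,MP} we can then assume that $H=\rho(\pi_1(M))$ is torsion free and lies in $\Mod_\sigma$ for some $\sigma$, and that its image $H_i$ in each $\Mod(S_i)$ is torsion free and of one of three types:
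\begin{enumerate}[(i)]
\item trivial;
\item infinite cyclic, generated by a pseudo-Anosov class;
\item sufficiently large.
\end{enumerate}
If $H$ is trivial we take $\sigma=\emptyset$. The group $\overline H=H\Tw/\Tw$ embeds in $\prod H_i$, so it acts freely and properly on $\T_\sigma$.

In each case there is an equivariant pluriharmonic map $h_i\colon\widetilde M\to\T(S_i)$. In case (i) take a constant. In case (ii) the generator translates along a geodesic of $\T(S_i)$ \cite{DW}. Compose this geodesic with a primitive of the harmonic 1-form on $M$ whose periods are the translation lengths. In case (iii) use Theorem \ref{DM}. We put
\[
h=(h_1,\dots,h_m)\colon\widetilde M\to\T_\sigma .
\]
We also fix an $\overline H$-invariant open set $\U\supset h(\widetilde M)$ that is relatively compact in $\T_\sigma$ modulo $\overline H$.

The next lemma is a standard consequence of negative curvature (compare \cite{CT}).

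\begin{lemma}\label{type}
For every $(1,1)$-form $\beta$ on $\T(S_i)$, the form $h_i^*\beta$ has type $(1,1)$. If $h_i$ has real rank at most $2$ everywhere, then $\ker dh_i$ is a complex hyperplane wherever the rank is $2$.
\end{lemma}

\begin{proof}
The first assertion is clear if $h_i$ is holomorphic or anti-holomorphic, so we may assume that the rank is at most $2$ everywhere. For holomorphic coordinate fields $X,X'$, pluriharmonicity means $\nabla_Xdh_i(\overline{X'})=0$. Hence
\[
\langle R(dh_iX,dh_iX')dh_i\overline{X'},dh_i\overline X\rangle=0 .
\]
Write $dh_iX\wedge dh_iX'=\lambda\,e_1\wedge e_2$ with $e_1,e_2$ real and orthonormal. Up to sign, the left side is $|\lambda|^2$ times a sectional curvature. So $\lambda=0$, that is, $dh_i$ has complex rank at most one on $(1,0)$-vectors. Both assertions follow.
\end{proof}

\subsection{Levi forms}
We put $d^cu=-du\circ J$ and $Lu(v)=dd^cu(v,Jv)$. Thus $Lu(v)$ is the Laplacian at $0$ of $u$ along a holomorphic disc with initial velocity $v$. For a real tangent vector $v=(\xi,W)$ of $\widetilde M\times\T$, define $a=\partial h(\xi)$ and $b=\overline\partial h(\xi)$ by
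\[
dh(\xi)=a+b,\qquad dh(J\xi)=J(a-b),
\]
and put $\|v\|^2=|a|^2+|b|^2+|W|^2$. For a function $u$ on $\T_\sigma\times\T$, let $\nabla^2u[V,W]$ be its Hessian, as a quadratic form, evaluated on the vector $(V,W)$. Set
\[
\LL u(a,b,W)=\nabla^2u[a+b,W]+\nabla^2u[J(a-b),JW].
\]
If $y$ is a harmonic disc in $\T_\sigma$ and $w$ is a holomorphic disc in $\T$, then $(y,w)$ is harmonic, and so
\begin{equation}\label{chain}
\Delta\bigl(u(y,w)\bigr)=\LL u(\partial y,\overline\partial y,\partial w).
\end{equation}
An $H$-invariant function $u$ on $\U\times\T$ defines the function $u(h(x),w)$ on $E$, which we also denote by $u$. By \eqref{chain} it satisfies $Lu(v)=\LL u(a,b,W)$.

\section{Plurisubharmonicity of invariant functions}

\begin{lemma}\label{dist}
Let $y,w\in\T$ and let $P$ be parallel transport along the geodesic from $y$ to $w$. Then, on $\T\times\T$,
\begin{equation}\label{hess}
\nabla^2D[V,W]\ge|W-PV|^2,\qquad \LL D\ge2|b|^2+2|W-Pa|^2 .
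\end{equation}
If $\sigma=\emptyset$, then for every small $\delta>0$ there is $c>0$ such that
\[
\LL D\ge c\,(|a|^2+|b|^2+|W|^2)\quad\text{whenever } y\in\U,\ d(y,w)\ge\delta .
\]
\end{lemma}

\begin{proof}
Let $\varphi\colon[0,1]\to\T$ be the geodesic and let $Z$ be the Jacobi field with end values $V,W$. By the second variation formula,
\[
\nabla^2D[V,W]=\int_0^1\bigl(|Z'|^2-\langle R(Z,\varphi')\varphi',Z\rangle\bigr)ds\ge|W-PV|^2 .
\]
Since $P$ commutes with $J$, we get $\LL D\ge|W-P(a+b)|^2+|W-P(a-b)|^2$. This proves \eqref{hess}.

Now put $I=\LL D(a,b,W)$. Let $Z_1,Z_2$ be the Jacobi fields occurring in $I$, with initial values $V_1=a+b$ and $V_2=J(a-b)$. For small $\delta$, the $\delta$-neighborhood of $\U$ is relatively compact in $\T$ modulo $H$. So the sectional curvature is at most $-\kappa<0$ there. Let $\perp$ denote the component normal to $\varphi'$, and write $d=d(y,w)\ge\delta$. Then
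\[
\kappa d^2\int_0^{\delta/d}(|Z_1^\perp|^2+|Z_2^\perp|^2)\,ds\le I .
\]
Each $Z_j(s)$ differs from the parallel translate of $V_j$ by at most $\sqrt I$. Hence
\[
|V_1^\perp|^2+|V_2^\perp|^2\le\Bigl(\frac2{\kappa\delta^2}+4\Bigr)I .
\]
As $J\varphi'$ is normal to $\varphi'$, we have $|a|^2\le|a^\perp|^2+|(Ja)^\perp|^2$. Moreover $a=V_1-b$, $Ja=V_2+Jb$ and $2|b|^2\le I$. So $|a|^2\le CI$, and then $|W|^2\le CI$ by \eqref{hess}.
\end{proof}

We return to an arbitrary $\sigma$. In each $S_i$ that is not a pair of pants, choose two simple closed curves that fill $S_i$. Let $\mathcal A$ consist of all these curves and the curves of $\sigma$, and put
\[
\ell=1+\sum_{\alpha\in\mathcal A}\ell_\alpha .
\]
This function is $\Tw$-invariant, and $\log\ell$ is psh by (T1).

\begin{lemma}\label{length}
For each simple closed curve $\alpha$ disjoint from $\sigma$ there is a constant $C_\alpha$ with $\ell_\alpha\le C_\alpha\ell$ on $\T$. The sublevel sets of $\ell$ have relatively compact image in $\widehat\T$.
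\end{lemma}

\begin{proof}
We may assume that $\alpha\notin\sigma$, so that $\alpha$ lies in some $S_i$. The geodesic representatives of the filling pair of $S_i$ form a graph whose isotopy class does not depend on the hyperbolic metric. The curve $\alpha$ is homotopic to a fixed edge path in this graph. This gives the first assertion.

Extend $\sigma$ to a pants decomposition. For each added curve $\beta$, choose a curve that crosses $\beta$ and no other curve of the decomposition. On a sublevel set of $\ell$, all these curves have bounded length. By the collar lemma $\ell_\beta$ stays in a compact subset of $\mathbb R_+$, and then the twist along $\beta$ is bounded. The lengths $\ell_\gamma$, $\gamma\in\sigma$, are bounded too. Now apply (T3).
\end{proof}

Choose $\chi\in C_c^\infty(\T_\sigma)$ such that the $\overline H$-translates of $\{\chi\ne0\}$ cover $\overline\U$, and define
\[
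\Lambda(y,w)=\log\sum_{k\in\overline H}\chi(k^{-1}y)^2\,\ell(k^{-1}w),\qquad (y,w)\in\overline\U\times\T .
\]
The sum is locally finite, and $\Lambda$ is invariant under $H\Tw$.

\begin{lemma}\label{Lambda}
On $\U\times\T$ we have $\LL\Lambda\ge-C(|a|^2+|b|^2)$. For $y$ in a compact subset of $\U$, the difference $\Lambda(y,w)-\log\ell(w)$ is bounded.
\end{lemma}

\begin{proof}
Write $\chi_k=\chi(k^{-1}y)$, $\ell_k=\ell(k^{-1}w)$ and $\Sigma=\sum\chi_k^2\ell_k$. At a given $y$, a uniformly bounded number of indices $k$ satisfy $k^{-1}y\in\operatorname{supp}\chi$. For two such indices, $k^{-1}k'$ lies in a fixed finite set. So by Lemma \ref{length} the corresponding functions $\ell_k$ are uniformly comparable. Since $\sum\chi_k^2$ is bounded above and below on $\U$, each of them is comparable to $\Sigma$. This implies the second assertion.

At a given point, discard the terms with $\chi_k=0$. This gives a smooth minorant of $\Lambda$ that agrees with it at the point. The function $\log\sum e^{s_k}$ is convex and $\log\ell_k$ is psh. Therefore
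\[
\LL\Lambda\ge\sum_{\chi_k\ne0}\frac{\chi_k^2\ell_k}{\Sigma}\,\LL\log\chi_k^2 .
\]
Finally, $\chi_k^2\,\nabla^2\log\chi_k^2=2\chi_k\nabla^2\chi_k-2\,d\chi_k\otimes d\chi_k$ and $\ell_k/\Sigma$ are uniformly bounded.
\end{proof}

\section{When $\rho$ is irreducible}\label{irr}

In this section $\sigma=\emptyset$, so that $\T_\sigma=\widehat\T=\T$. This includes the case of finite monodromy.

\begin{proof}[Proof of Theorem \ref{main} for $\sigma=\emptyset$]
Fix a small $\delta>0$. By Lemmas \ref{dist} and \ref{Lambda} there is $A>0$ such that $\LL(\Lambda+AD)\ge0$ on the part of $\U\times\T$ where $d\ge\delta$. The part where $d\le\delta$ is relatively compact modulo $H$, so $\Lambda+AD\le s_0$ on it for some $s_0$. Choose a smooth convex nondecreasing function $\mu$ that vanishes on $(-\infty,s_0+1]$ and tends to $+\infty$, and put
\[
\Psi=\mu(\Lambda+AD)+D .
\]
Then $\LL\Psi\ge\LL D$ on $\U\times\T$. In particular, on $E$,
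\begin{equation}\label{Psi}
L\Psi(v)\ge2|b|^2+2|W-Pa|^2\ge0 .
\end{equation}
Every point of $E$ has a representative $(x,w)$ with $x$ in a fixed compact subset of $\widetilde M$. For these representatives an upper bound on $\Psi$ gives an upper bound on $\ell(w)$, by Lemma \ref{Lambda}. By Lemma \ref{length}, this confines $w$ to a compact subset of $\T$. So $\Psi$ is an exhaustion.
\end{proof}

\section{When $\rho$ is reducible}\label{red}

From now on in this section $\sigma\ne\emptyset$. We first study the distance from a point of the stratum, for which the second variation formula is not available.

\begin{lemma}\label{boundary}
There is $c_0>0$ such that for every small $\epsilon>0$ there is a smooth $H\Tw$-invariant function $G\ge0$ on $\U\times\T$ with
\[
\LL G\ge c_0|b|^2+\epsilon|W|^2-5\epsilon|a|^2 .
\]
\end{lemma}

\begin{proof}
By (T2), $D$ is a locally Lipschitz convex function on the Riemannian manifold $\T_\sigma\times\T$. Its distributional Hessian is a measure with values in the semipositive forms. By Alexandrov's theorem, $D$ has a second order Taylor expansion at almost every point. Steps 1 and 2 estimate the Hessian at such points.

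\emph{Step 1.} Let $y_s,w_s$ be geodesics in $\T$ with speeds $r_1,r_2$. By \eqref{hess}, the function $D(y_s,w_s)-\frac12(r_1-r_2)^2s^2$ is convex. Geodesic segments of the CAT(0) space $\overline\T$ are uniform limits of geodesic segments of $\T$. So the same holds when $y_s$ lies in $\T_\sigma$. Thus
\[
\nabla^2D[V,W]\ge(|V|-|W|)^2\ge\tfrac12|W|^2-|V|^2,
\]
and consequently
\begin{equation}\label{step1}
\LL D\ge|W|^2-2|a|^2-2|b|^2 .
\end{equation}

\emph{Step 2.} We claim that there is $c>0$ such that, for $y_0\in\U$,
\begin{equation}\label{step2}
\LL D\ge c|b|^2\quad\text{at }(y_0,w_0).
\end{equation}
By invariance we may assume that $y_0$ lies in one of finitely many relatively compact plumbing charts $(z,q)$. Given $a,b,W$, choose a harmonic map $y$ from a small closed disc $B$ to $\T_\sigma$, with image in this chart, such that
\[
y(0)=y_0,\qquad \partial y(0)=a,\qquad \overline\partial y(0)=b .
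\]
It exists by the Cauchy--Kovalevskaya theorem. Choose also a holomorphic map $w\colon B\to\T$ through $w_0$ with velocity $W$.

For small $t>0$, the loop $(z\circ y|_{\partial B},\,q_\gamma=t)$ bounds a disc in $\T/\Tw$, so it lifts to a loop in $\T$. By (T4), its distance from $y|_{\partial B}$ tends uniformly to $0$ as $t\to0$.

The function $\ell$ of Lemma \ref{length} for the empty multicurve is smooth, convex and proper on $\T$. So $\T$ is exhausted by compact convex domains with smooth boundary. By Hamilton's theorem \cite{Hamilton}, the lifted loop bounds a smooth harmonic map $y^t\colon B\to\T$. Since $D$ is convex and $(y,y^t)$ is harmonic, $D(y,y^t)$ is subharmonic. Hence $y^t\to y$ uniformly on $B$. In particular, for small $t$ the image of $y^t$ in $\widehat\T$ lies in the chart, and $z\circ y^t\to z\circ y$ uniformly.

The map $z$ is holomorphic. So \eqref{chain}, \eqref{hess} and (T4) give
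\[
\Delta D(y^t,w)\ge2|\overline\partial y^t|^2\ge c'|\overline\partial(z\circ y^t)|^2,
\]
where the last norm is Euclidean and $c'>0$ depends only on the chart. Now $\overline\partial(z\circ y^t)\to\overline\partial(z\circ y)$ as distributions. By lower semicontinuity of weighted $L^2$ norms,
\[
\Delta D(y,w)\ge c'|\overline\partial(z\circ y)|^2\ge c|\overline\partial y|^2
\]
as distributions in the interior of $B$. The function $D(y,w)$ has a second order expansion at $0$, whose Laplacian is $\LL D(a,b,W)$. Taking means over small circles gives \eqref{step2}.

\emph{Step 3.} Add \eqref{step2} and \eqref{step1} with weights $1-2\epsilon$ and $2\epsilon$. Almost everywhere on $\U\times\T$ we get
\begin{equation}\label{step3}
\LL D\ge\bigl((1-2\epsilon)c-4\epsilon\bigr)|b|^2+2\epsilon|W|^2-4\epsilon|a|^2 .
\end{equation}
In holomorphic product coordinates, take $a,b,W$ with constant coefficients. The singular part of the Hessian is semipositive, so \eqref{step3} holds in the sense of distributions. In these coordinates the second order part of $\LL$ has constant coefficients, its first order part has smooth coefficients, and $D$ is locally Lipschitz. Hence convolution gives local smooth uniform approximations of $D$ that satisfy \eqref{step3} with an arbitrarily small error.

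We patch these on the manifold $(\U\times\T)/H\Tw$ by Richberg's method \cite{Richberg}. That is, we add small multiples of cut-off functions and take a regularized maximum. The Hessian of a regularized maximum is at least a convex combination of the Hessians of its entries. We obtain a smooth function $G$ with $|G-D|\le1$ that satisfies \eqref{step3} up to the error $\epsilon(|a|^2+|b|^2+|W|^2)$. Then $G+1$ is the required function, with $c_0=c/2$.
\end{proof}

Consider the complex manifold and the smooth map
\[
N=(\T_\sigma\times\widehat\T)/\overline H,\qquad p\colon E\to N,\quad p(x,w)=(h(x),w\bmod\Tw).
\]
We denote again by $Y_\gamma$ the divisor of $N$ defined by $\T_\sigma\times Y_\gamma$. The image of $p$ avoids it. Choose a smooth Hermitian metric on $\mathcal O(Y_\gamma)$ over $N$, and let $\lambda_\gamma$ be the logarithm of the norm of the canonical section. Since $\Tw$ commutes with $H$, it acts on the fibers of $E$, and $p$ is invariant under this action.

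\begin{lemma}\label{twist}
There are smooth functions $f$ on $M$ and $\theta_\gamma$ on $E$ $(\gamma\in\sigma)$, and a continuous function $K$ on $N$, with the following properties.
\begin{enumerate}
\item $Lf\ge c_1|a|^2-C_1|b|^2$ for some constants $c_1,C_1>0$.
\item $\theta_\gamma\circ t_\gamma-\theta_\gamma=\pm2\pi$, and $\theta_\gamma\circ t_{\gamma'}=\theta_\gamma$ for $\gamma'\ne\gamma$.
\item $|L\theta_\gamma(v)|$ and $|L(\lambda_\gamma\circ p)(v)|$ are at most $(K\circ p)\|v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Off $Y_\gamma$ we have $dd^c\lambda_\gamma=-F_\gamma$, where $F_\gamma$ is a smooth form on $N$ representing $2\pi c_1(\mathcal O(Y_\gamma))$. By (T3), the projection $N\to\T_\sigma/\overline H$ has contractible fibers. So its diagonal section is a homotopy equivalence.

By (T5), the restriction of $-[F_\gamma]$ to this section is represented by a form $\beta_\gamma$, which is a positive combination of the two Takhtajan--Zograf forms attached to $\gamma$. Pulling $\beta_\gamma$ back to $N$, we get
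\[
F_\gamma+\beta_\gamma=d\eta_\gamma
\]
for a smooth real 1-form $\eta_\gamma$ on $N$. Hence, on $E$,
\begin{equation}\label{exact}
d\,p^*(d^c\lambda_\gamma+\eta_\gamma)=h^*\beta_\gamma .
\end{equation}

The projection $E\to M$ is a homotopy equivalence, so $h^*\beta_\gamma$ is exact on $M$. It has type $(1,1)$ by Lemma \ref{type}. The $\partial\overline\partial$-lemma gives $h^*\beta_\gamma=dd^cf_\gamma$. Put $f=\sum f_\gamma$ and $\beta=\sum\beta_\gamma$. Every $S_i$ is adjacent to a curve of $\sigma$, so $\beta$ is an invariant K\"ahler form on $\T_\sigma$. On $\U$ it is therefore comparable to the Weil--Petersson form. Since
\[
Lf(\xi)=\beta\bigl(a+b,J(a-b)\bigr)=\beta(a,Ja)-\beta(b,Jb),
\]
we obtain (1).

By \eqref{exact}, the form $p^*(d^c\lambda_\gamma+\eta_\gamma)-d^cf_\gamma$ is closed on $E$. So we can write
\begin{equation}\label{theta}
d\theta_\gamma=p^*(d^c\lambda_\gamma+\eta_\gamma)-d^cf_\gamma-\nu_\gamma,
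\end{equation}
where $\theta_\gamma$ is a function on $E$ and $\nu_\gamma$ is a harmonic 1-form on $M$. Near any point of $N$, let $q=q(w)$ be a local equation of $Y_\gamma$, with $q=1$ if the point is not on $Y_\gamma$. Then
\begin{equation}\label{local}
\lambda_\gamma=\log|q|+\phi,\qquad d^c\lambda_\gamma+\eta_\gamma=d\arg q+\eta',
\end{equation}
where $\phi$ and $\eta'$ are smooth across the divisors.

The form $d\theta_\gamma$ is $\Tw$-invariant, so $\theta_\gamma\circ t_{\gamma'}-\theta_\gamma$ is constant. Up to sign, it is the integral of $d\arg q+\eta'$ over a small loop around $Y_{\gamma'}$ in a fiber of $N\to\T_\sigma/\overline H$. On such a fiber $d\eta'=\beta_\gamma=0$. This proves (2).

For (3), pull \eqref{theta} back to a holomorphic disc in $E$ and take the divergence. The forms $d\arg q$, $d^cf_\gamma$ and $\nu_\gamma$ contribute nothing, the last because it is the real part of a holomorphic 1-form. The restriction of $p$ to the disc is harmonic for the product of the metric of $\T_\sigma$ and the flat metric of a holomorphic chart of $\widehat\T$. So the divergence of $p^*\eta'$ is bounded by $|\nabla\eta'|$ times the energy density of this map. By (T4), the energy density is at most $C\|v\|^2$, with $C$ locally uniform on $N$. The same argument, applied to $d\log|q|+d\phi$, bounds $L(\lambda_\gamma\circ p)$.
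\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\sigma\ne\emptyset$]
Put $\kappa=c_0/(2C_1)$, and choose a small $\epsilon$ with $10\epsilon\le\kappa c_1$ and $2\epsilon\le c_0$. Lemmas \ref{boundary} and \ref{twist}(1) give $L(G+\kappa f)(v)\ge\epsilon\|v\|^2$. By Lemma \ref{Lambda}, for large $A$ the function
\[
\Phi_1=\Lambda+A(G+\kappa f)\qquad\text{satisfies}\qquad L\Phi_1(v)\ge\|v\|^2 .
\]
It is bounded below. By Lemmas \ref{length} and \ref{Lambda}, each of its sublevel sets has relatively compact image in $N$. On these images $K$ and the $\lambda_\gamma$ are bounded above. So there is a smooth convex increasing function $\mu$ with
\[
\mu'(\Phi_1)\ge1+2|\sigma|\,K\circ p,\qquad \mu(\Phi_1)\ge\Phi_1+\sum_\gamma\max(\lambda_\gamma\circ p,0).
\]
Define
\[
\Phi=\mu(\Phi_1)+\sum_{\gamma\in\sigma}\Bigl(\sqrt{1+\theta_\gamma^2}-\lambda_\gamma\circ p\Bigr).
\]
The function $\sqrt{1+s^2}$ is convex and has slope at most $1$ in absolute value. Hence Lemma \ref{twist}(3) yields
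\begin{equation}\label{Phi}
L\Phi(v)\ge\|v\|^2\ge0 .
\end{equation}
Moreover
\[
\Phi\ge\Phi_1+\sum_\gamma\bigl(|\theta_\gamma|+\max(-\lambda_\gamma\circ p,0)\bigr).
\]

Represent the points of a sublevel set of $\Phi$ by pairs $(x,w)$, with $x$ in a fixed compact subset of $\widetilde M$. The bound on $\Phi_1$ confines $w$ modulo $\Tw$ to a compact subset of $\widehat\T$. The bounds on $-\lambda_\gamma$ keep it away from the divisors. So $w\in\Tw\cdot Q$ for a compact set $Q\subset\T$. By Lemma \ref{twist}(2), the bounds on $\theta_\gamma$ allow only finitely many translates of $Q$. Thus $\Phi$ is an exhaustion, and Theorem \ref{main} is proved.
\end{proof}

\begin{remark}
The K\"ahler assumption cannot be dropped, for the same reason as in \cite{DF}. Let $M$ be a primary Hopf surface and let $\rho\colon\mathbb Z\to\Mod(S)$ be injective. Then $E$ contains $\mathbb C^2\setminus\{0\}$ as a closed submanifold, so it has no psh exhaustion.
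\end{remark}

\section{Steinness and holomorphic convexity}

We keep the reductions of Section 2. If $\rho$ is sufficiently large, then $\sigma=\emptyset$. In that case we choose $h$ by Theorem \ref{DM} before passing to the finite covering, so that it is equivariant for the original $\rho$.

\subsection{Bundles over Riemann surfaces}

\begin{lemma}\label{crit}
Let $\dim M=1$. Suppose that $E$ has a smooth exhaustion whose Levi form is at least $e(\xi)+e'(\xi,W)$. Here $e\not\equiv0$ is a smooth semipositive Hermitian form on $M$, and $e'\ge0$ is positive on nonzero vertical vectors. Then $E$ is Stein.
\end{lemma}

\begin{proof}
The form $e$ has positive integral, so $e+Lu>0$ for some function $u$ on $M$. Adding $u$ to the exhaustion makes it strictly psh. Now apply Grauert's solution of the Levi problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
A holomorphic section is a compact curve, so a Stein bundle has none. For the converse, assume that the original bundle has no holomorphic section.

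Suppose first that $\sigma=\emptyset$. If $H$ were trivial, the original monodromy group would be finite. It would fix a point of $\T$ \cite{Kerckhoff}, giving a holomorphic section. If $H$ is infinite cyclic, $h$ is a nonconstant map into a geodesic, so it is not holomorphic. If $H$ is sufficiently large, $h$ is not holomorphic by our assumption. Thus $e=|b|^2$ is not identically zero, and Lemma \ref{crit} applies to $\Psi$ by \eqref{Psi}.

Suppose next that $\sigma\ne\emptyset$. If $h$ is nonconstant, Lemma \ref{crit} applies to $\Phi$ by \eqref{Phi}, with $e=|a|^2+|b|^2$.

It remains to treat the case where $h$ is constant. Then $H$ is a nontrivial subgroup of $\Tw$, and $E$ maps holomorphically to $X=\T/\Tw$. The function $\mu(\Phi_1)-\sum\lambda_\gamma\circ p$ of Section \ref{red} depends only on $w$. It is a strictly psh exhaustion of $X$, so $X$ is Stein.

Choose a homomorphism $\tau\colon\Tw\to\mathbb Z$ with $\tau\circ\rho\ne0$. On a Stein manifold, every real class of degree one is represented by the real part of a closed holomorphic 1-form. So there is a pluriharmonic function $\vartheta$ on $\T$ with periods $\tau$. There is also a nonconstant harmonic function $u$ on $\widetilde M$ with periods $\tau\circ\rho$. The difference $\vartheta(w)-u(x)$ is a pluriharmonic function on $E$, and
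\[
L\bigl((\vartheta-u)^2\bigr)(v)\ge du(\xi)^2+du(J\xi)^2-2\,d\vartheta(W)^2-2\,d\vartheta(JW)^2 .
\]
The last two terms define a Hermitian form on $X$. It is dominated by the Levi form of some nonnegative psh function $\psi$ on $X$. Lemma \ref{crit} then applies to $\Phi+(\vartheta-u)^2+\psi$, with $e=du(\xi)^2+du(J\xi)^2$.
\end{proof}

\subsection{Sufficiently large monodromy}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\bar h\colon M\to\T/H$ be the map induced by $h$. If $h$ had rank at most one everywhere, its image would be a point or a geodesic arc \cite{Sampson}. The group $H$ would act properly and isometrically on it, and so would be virtually cyclic. By Theorem \ref{DM}, we are therefore in one of the following two cases.

\emph{Case 1: $h$ is holomorphic or anti-holomorphic.} Let $\T^\pm$ be $\T$ with the complex structure $\pm J$ that makes $h$ holomorphic. Then $Z=\bar h(M)$ is a compact analytic subset of $\T^\pm/H$. Let $E_Z$ be the part of $(\T^\pm\times\T)/H$ lying over $Z$. The map $(x,w)\mapsto(h(x),w)$ induces a proper holomorphic map $E\to E_Z$.

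The function $\Psi$ of Section \ref{irr} is defined near $E_Z$ and exhausts it. Its Levi form is $\LL\Psi(\xi,0,W)$ for the sign $+$, and $\LL\Psi(0,\xi,W)$ for the sign $-$. By Lemma \ref{dist} it is positive definite where $d\ge\delta$, hence outside a compact subset of $E_Z$. So $E_Z$ is holomorphically convex by Narasimhan's theorem \cite{Nar}, and therefore so is $E$. For the sign $-$, the Levi form is positive definite everywhere by \eqref{hess}, so $E_Z$ is Stein.

\emph{Case 2: the maximal rank of $h$ is $2$, and we are not in Case 1.} If $\dim M=1$, then $E$ is Stein by \eqref{Psi} and Lemma \ref{crit}. Let $\dim M\ge2$. We show that $\bar h$ factors through a curve, by a standard argument of Castelnuovo--de Franchis type (compare \cite{CT}).

By the Sard--Federer theorem, the image under $\bar h$ of the set where the rank is at most one has zero area. So by Lemma \ref{type} there are uncountably many disjoint connected smooth complex hypersurfaces $F_t\subset M$ on which $\bar h$ is constant. We may assume that they are all homologous. Pick three of them, $F_0,F_1,F_2$, and solve
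\[
dd^cg_j=[F_j]-[F_0],\qquad j=1,2 .
\]
The functions $g_j$ are pluriharmonic off their poles, hence constant on every other $F_t$. So the closed meromorphic forms $\alpha_j=\partial g_j$ vanish on the tangent spaces of these $F_t$. It follows that $\alpha_1\wedge\alpha_2\equiv0$.

The meromorphic function $r=\alpha_1/\alpha_2$ is nonconstant, because the two forms have different poles. It satisfies $dr\wedge\alpha_2=0$, so it is constant on all but finitely many $F_t$. Resolve its indeterminacy and take the Stein factorization. This gives a meromorphic map $\phi$ from $M$ onto a compact Riemann surface $C$, with connected fibers, infinitely many of which are among the $F_t$. These fibers are disjoint, so $\phi$ has no point of indeterminacy and is holomorphic.

Since $H$ acts freely on $\T$, the homomorphism $\rho$ is trivial on $\pi_1(F_t)$. So it is trivial on the fundamental group of every smooth fiber of $\phi$. On such a fiber $\bar h$ lifts to a harmonic map into $\T$, which is constant because $D(\cdot,y)$ is strictly convex. By continuity $\bar h$ is constant on all fibers, so it factors through $\phi$. Thus $E=\phi^*E_C$ for a flat $\T$-bundle $E_C$ over $C$ with monodromy group $H$. We have already shown that such a bundle over a curve is holomorphically convex. Since $E\to E_C$ is proper, $E$ is holomorphically convex too.

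Finally, let $\dim M\ge2$. Suppose that $E$ is Stein. Then it has no compact analytic subset of positive dimension. This excludes holomorphic $h$, and it excludes Case 2. It also forces $E\to E_Z$ to be finite, that is, $h$ has discrete fibers. Conversely, an equivariant anti-holomorphic map with discrete fibers is pluriharmonic, so we may use it as $h$. Then $E$ is finite over the Stein space $E_Z$, and hence Stein.
\end{proof}

\begin{remark}
Holomorphic convexity can fail for smaller monodromy. Let $M$ be a general complex 2-torus, and let $\rho$ map $\pi_1(M)$ onto an infinite cyclic group $H$. The fibers of $E\to\T/H$ are infinite cyclic coverings of $M$. They are noncompact Cousin groups, so they carry no nonconstant holomorphic functions. Hence $E$ is weakly 1-complete but not holomorphically convex.
\end{remark}

\end{document}
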